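\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bE{\mathbf E}
\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bI{\mathbf I}\def\bJ{\mathbf J}
\def\bK{\mathbf K}\def\bL{\mathbf L}\def\bM{\mathbf M}\def\bN{\mathbf N}
\def\bQ{\mathbf Q}\def\bR{\mathbf R}\def\bS{\mathbf S}\def\bT{\mathbf T}
\def\bV{\mathbf V}\def\bW{\mathbf W}\def\bX{\mathbf X}\def\bY{\mathbf Y}
\def\bZ{\mathbf Z}\def\bO{\mathbf 0}
\def\La{\mathbf\Lambda}\def\Om{\mathbf\Omega}\def\Ga{\mathbf\Gamma}
\def\Si{\mathbf\Sigma}\def\bXi{\mathbf\Xi}
\def\va{\bm a}\def\vb{\bm b}\def\vc{\bm c}\def\vd{\bm d}\def\ve{\bm e}
\def\vp{\bm p}\def\vq{\bm q}\def\vs{\bm s}\def\vu{\bm u}\def\vv{\bm v}
\def\vw{\bm w}\def\vx{\bm x}\def\vy{\bm y}\def\vz{\bm z}
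\def\vxi{\bm\xi}\def\vth{\bm\theta}\def\vbe{\bm\beta}
\def\vom{\bm\omega}\def\vde{\bm\delta}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cS{\mathcal S}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cU{\mathcal U}

\begin{document}
\title{On Noisy Interference in MIMO Interference Channels
and Its Exact Low-Power Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum-rate optimality of treating interference as noise is studied for the
two-user Gaussian multiple-input multiple-output interference channel (MIMO
IC). The numerical-radius conditions in the noisy-interference theorem of
Shang, Chen, Kramer and Poor are shown to be unnecessary: positive
semi-definiteness of their normalizing matrices suffices, at any power. More
generally, two linear matrix inequalities at one pair of input covariances
suffice for channel matrices of any size and rank. For invertible direct
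links and positive definite covariance constraints, the exact low-power
threshold is found. It is the spectral norm of a sum of two Kronecker
products, and the converse holds on an explicit power range that does not
depend on the number of antennas. An example shows that this threshold does
not extend to all powers, in contrast to the scalar case.
\end{abstract}

\section{Introduction}

In an interference channel (IC), two transmitter--receiver pairs share a
medium and disturb each other. The capacity region of the scalar Gaussian IC
is known when the interference is strong enough to be decoded
\cite{Carleial,HK,Sato}. At the other extreme, \cite{SKC,MK,AV09} found a
noisy-interference regime, in which Gaussian inputs and treating interference
as noise (TIN) achieve the sum-rate capacity. With unit direct gains and
squared cross gains $a$ and $b$, let $B_1=1+aP_2$, $B_2=1+bP_1$,
$u_1=\sqrt b\,B_1$ and $u_2=\sqrt a\,B_2$. That regime is $u_1+u_2\le1$.

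Recently Tan and Jafar \cite{TJ} enlarged it to
\begin{equation}
u_1^2+u_2^2/B_2\le1,\qquad u_2^2+u_1^2/B_1\le1. \label{eq:TJ}
\end{equation}
They also showed that TIN is optimal for every scalar channel with a given
pair $(u_1,u_2)$ if and only if $u_1^2+u_2^2\le1$.

We consider the MIMO IC
\begin{equation}
\vy_1=\bH_1\vx_1+\bH_2\vx_2+\vz_1,\qquad
\vy_2=\bH_3\vx_1+\bH_4\vx_2+\vz_2, \label{eq:model}
\end{equation}
where the $\bH_k$ are real matrices and $\vz_i\sim\cN(\bO,\bI)$ is
independent over time. A code of length $n$ must satisfy
$\frac1n\sum_jE[\vx_{i,j}\vx_{i,j}^T]\in\cS_i$. The set $\cS_i$ is either
$\{\bS\succeq\bO:\tr\bS\le P_i\}$ (a power constraint) or
$\{\bS:\bO\preceq\bS\preceq\bar\bS_i\}$ (a covariance constraint).

Shang, Chen, Kramer and Poor \cite[Theorem 1]{SCKP08} extended the condition
$u_1+u_2\le1$ to (\ref{eq:model}). They assumed invertible $\bH_1$ and
$\bH_4$, and required two numerical radii to be at most $1/2$ for all
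feasible input covariances. Invertibility was removed in \cite{SCKP10}.
Annapureddy and Veeravalli \cite{AV11} showed that only the optimal
covariances need to be tested when these have full rank, and Shang and Poor
\cite{SP} treated singular ones. All these results use a Gaussian genie, and
all reduce to $u_1+u_2\le1$ for scalar channels.

We go beyond them in two steps. The first is a matrix version of
(\ref{eq:TJ}), valid at every power, which removes the numerical-radius
conditions. For scalar channels it coincides with \cite{TJ} and is tight at
low power. For matrix channels it is in general not tight even at low power.
The second step is a different converse, based on a new entropy inequality,
which reaches the exact low-power threshold. We do not determine the exact
boundary of the TIN regime at general powers.

Section II states the results and Section III proves them. Section IV gives
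examples and Section V concludes. Two longer lemmas are proved in the
Appendix. We use the following notation.
\begin{itemize}
\item Bold lower-case and upper-case letters are vectors and matrices.
$\bA\succeq\bB$ and $\bA\succ\bB$ refer to the positive semi-definite order.
\item $|\bX|$, $\|\bX\|$ and $\|\bX\|_F$ are the determinant, spectral norm
and Frobenius norm. Also $\langle\bX,\bY\rangle=\tr(\bX^T\bY)$ and
$\|\vp\|_{\bX}^2=\vp^T\bX\vp$.
\item $\otimes$ is the Kronecker product and $\oplus$ is the block-diagonal
sum.
\item $\vz$ is a standard Gaussian vector independent of the inputs.
Logarithms are natural.
\end{itemize}

\section{Main Results}

For input covariances $\bS_1,\bS_2$ define
\begin{align*}
\bB_1&=\bI+\bH_2\bS_2\bH_2^T, & \bT_1&=\bB_1+\bH_1\bS_1\bH_1^T,\\
\bB_2&=\bI+\bH_3\bS_1\bH_3^T, & \bT_2&=\bB_2+\bH_4\bS_2\bH_4^T.
\end{align*}
TIN achieves the sum rate
$F(\bS_1,\bS_2)=\frac12\log\frac{|\bT_1||\bT_2|}{|\bB_1||\bB_2|}$.
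We say that \emph{TIN is optimal} if the sum-rate capacity $C^*$ equals the
maximum of $F$ over $\cS_1\times\cS_2$. The gradient of $2F$ with respect to
$\bS_i$ is $\bL_i$, where
\begin{align*}
\bL_1&=\bH_1^T\bT_1^{-1}\bH_1+\bH_3^T(\bT_2^{-1}-\bB_2^{-1})\bH_3,\\
\bL_2&=\bH_4^T\bT_2^{-1}\bH_4+\bH_2^T(\bT_1^{-1}-\bB_1^{-1})\bH_2.
\end{align*}
A feasible pair $(\bS_1,\bS_2)$ is \emph{stationary} if
$\langle\bL_i,\bK-\bS_i\rangle\le0$ for all $\bK\in\cS_i$, $i=1,2$. Every
maximizer of $F$ is stationary. Throughout, $\bA_1$ and $\bA_2$ denote
matrices such that
\begin{equation}
\bH_3=\bA_1^T\bB_1^{-1}\bH_1,\qquad \bH_2=\bA_2^T\bB_2^{-1}\bH_4.
\label{eq:A}
\end{equation}
They exist whenever $\bH_1$ and $\bH_4$ have full column rank. In the
invertible case they are the matrices $\bA_1=\bB_1\bH_1^{-T}\bH_3^T$ and
$\bA_2=\bB_2\bH_4^{-T}\bH_2^T$ of \cite{SCKP08}.

\begin{theorem}\label{th:main}
Suppose that (\ref{eq:A}) holds at a stationary pair $(\bS_1,\bS_2)$, with
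\begin{equation}
\bA_1\bA_1^T+\bA_2^T\bB_2^{-1}\bA_2\preceq\bI,\qquad
\bA_2\bA_2^T+\bA_1^T\bB_1^{-1}\bA_1\preceq\bI. \label{eq:main}
\end{equation}
Then TIN is optimal and $C^*=F(\bS_1,\bS_2)$. In particular, this holds if
\begin{equation}
\bM_1:=\bI-\bA_1^T\bA_1-\bA_2\bA_2^T\succeq\bO,\qquad
\bM_2:=\bI-\bA_1\bA_1^T-\bA_2^T\bA_2\succeq\bO. \label{eq:M}
\end{equation}
\end{theorem}

{\em Remark 1:} With the transposes placed as in \cite{SCKP10}, Theorem 1 of
\cite{SCKP08} needs $\bM_1,\bM_2\succ\bO$. It further needs
$\bM_1^{-1/2}\bA_1^T\bA_2^T\bM_1^{-1/2}$ and
$\bM_2^{-1/2}\bA_2^T\bA_1^T\bM_2^{-1/2}$ to have numerical radius at most
$1/2$, at every feasible pair. Theorem \ref{th:main} drops the second
requirement and tests the first at one pair. For scalar channels,
(\ref{eq:main}) is (\ref{eq:TJ}).

{\em Remark 2:} Theorem 2 of \cite{SCKP08} and Theorem 1 of \cite{AV11} ask
for $\Si_1,\Si_2\succ\bO$ with
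\begin{equation}
\Si_1\preceq\bI-\bA_2\Si_2^{-1}\bA_2^T,\qquad
\Si_2\preceq\bI-\bA_1\Si_1^{-1}\bA_1^T. \label{eq:genie}
\end{equation}
This also implies (\ref{eq:M}). Indeed, $\Si_1\preceq\bI$ gives
$\bA_1\bA_1^T\preceq\bI-\Si_2$, and $\bA_2\Si_2^{-1}\bA_2^T\prec\bI$ gives
$\bA_2^T\bA_2\prec\Si_2$. Hence $\bM_2\succ\bO$, and likewise
$\bM_1\succ\bO$.

\begin{theorem}\label{th:lmi}
Let the channel matrices be arbitrary and let $(\bS_1,\bS_2)$ be feasible.
Suppose that symmetric matrices $\La_1,\La_2$ satisfy
\begin{equation}
\La_i\succeq\bL_i,\quad(\La_i-\bL_i)\bS_i=\bO,\quad
\langle\La_i,\bK-\bS_i\rangle\le0\ \text{ for all }\bK\in\cS_i,
\label{eq:kkt}
\end{equation}
and that both of the matrices
\begin{equation}
\bQ_1=\begin{bmatrix}\La_1-\bH_3^T\bT_2^{-1}\bH_3&\bH_1^T\bT_1^{-1}\bH_2\\
\bH_2^T\bT_1^{-1}\bH_1&\La_2\end{bmatrix},\quad
\bQ_2=\begin{bmatrix}\La_2-\bH_2^T\bT_1^{-1}\bH_2&\bH_4^T\bT_2^{-1}\bH_3\\
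\bH_3^T\bT_2^{-1}\bH_4&\La_1\end{bmatrix} \label{eq:lmi}
\end{equation}
are positive semi-definite. Then TIN is optimal and $C^*=F(\bS_1,\bS_2)$.
\end{theorem}

Theorem \ref{th:lmi} needs neither (\ref{eq:A}) nor a rank condition. At a
stationary pair, (\ref{eq:kkt}) holds for $\La_i=\bL_i$. Under power
constraints it also holds for the Lagrange multipliers $\La_i=\lambda_i\bI$,
where $\lambda_i=\max\{0,\lambda_{\max}(\bL_i)\}$.

For the remaining results we define
\begin{align}
\rho&=\left\|\bA_1\otimes\bA_1+\bA_2^T\otimes\bA_2^T\right\|,\label{eq:rho}\\
\epsilon&=\max\left\{\|\bB_1^{-1}\bH_1\bS_1\bH_1^T\bB_1^{-1}\|,\
\|\bB_2^{-1}\bH_4\bS_2\bH_4^T\bB_2^{-1}\|\right\}.\nonumber
\end{align}
The number $\epsilon$ is at most the largest signal-to-noise ratio of an
eigenmode of the two direct links.

\begin{theorem}\label{th:kron}
Suppose that (\ref{eq:A}) holds at a stationary pair $(\bS_1,\bS_2)$, with
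\begin{equation}
\sqrt\rho+\sqrt\epsilon<1. \label{eq:kron}
\end{equation}
Then TIN is optimal and $C^*=F(\bS_1,\bS_2)$.
\end{theorem}

\begin{theorem}\label{th:nec}
Let $\bH_1$ and $\bH_4$ be invertible, and let $\bS_1,\bS_2\succ\bO$ be
feasible. If $\rho>\|\bB_1\|\,\|\bB_2\|$, then $C^*>F(\bS_1,\bS_2)$.
\end{theorem}

Neither bound depends on the number of antennas, and the two meet as the
power decreases.

\begin{theorem}\label{th:low}
Let $\bH_1$ and $\bH_4$ be invertible, and put
\[
\rho_0=\left\|(\bH_3\bH_1^{-1})^T\otimes(\bH_3\bH_1^{-1})^T
+(\bH_2\bH_4^{-1})\otimes(\bH_2\bH_4^{-1})\right\|.
\]
Impose the covariance constraints $\bS_i\preceq\tau\bar\bS_i$, where
$\bar\bS_i\succ\bO$. For all sufficiently small $\tau>0$, TIN is optimal if
$\rho_0<1$ and is not optimal if $\rho_0>1$. The first assertion also holds
under power constraints $\tau P_i$.
\end{theorem}

Finally we ask how far a condition on $(\bA_1,\bA_2)$ alone can go. Following
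\cite{TJ}, call $(\bA_1,\bA_2)$ \emph{universal} if TIN is optimal for every
channel, with constraints of either type, such that (\ref{eq:A}) holds at a
maximizer of $F$. Let
\[
m=\max\left\{\|\bA_1\bA_1^T+\bA_2^T\bA_2\|,\
\|\bA_1^T\bA_1+\bA_2\bA_2^T\|\right\},
\]
so that (\ref{eq:M}) reads $m\le1$.

\begin{theorem}\label{th:univ}
Every pair with $m\le1$ is universal, every universal pair has $\rho\le1$,
and $\rho\le m\le\sqrt2\,\rho$. There is a pair with $\rho<1$ that is not
universal.
\end{theorem}

Thus (\ref{eq:M}) is necessary and sufficient for universality whenever
$m=\rho$, for example when $\bA_1$ and $\bA_2$ are diagonal. In general, every
universal pair satisfies (\ref{eq:M}) after scaling by $2^{-1/4}$. The last
assertion shows that the power term in (\ref{eq:kron}) cannot be deleted,
although by \cite{TJ} it can be for scalar channels.

\section{Proof of the Main Results}

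\subsection{Preliminaries}

We compare a bounded zero-mean input $\vx$ of covariance $\bK$ with a
Gaussian input whose \emph{reference covariance} is $\bS\succeq\bO$. Let $\vw$
be a linear function of $\vx$ plus independent nonsingular Gaussian noise. We
write $D(\vw)$ for the relative entropy of the law of $\vw$ with respect to
the law it has when $\vx\sim\cN(\bO,\bS)$. This quantity is unchanged by
invertible linear maps of $\vw$. Expanding the Gaussian density gives
\begin{equation}
I(\vx;\bH\vx+\vz)=\tfrac12\log|\bI+\bH\bS\bH^T|
+\tfrac12\langle\Om,\bK-\bS\rangle-D(\bH\vx+\vz),\label{eq:ID}
\end{equation}
where $\Om=\bH^T(\bI+\bH\bS\bH^T)^{-1}\bH$. We call $\Om$ the
\emph{strength} of the observation $\bH\vx+\vz$.

For the IC we take $\vx=(\vx_1,\vx_2)$ and $\bS=\bS_1\oplus\bS_2$, and we put
$\vw_1=\bH_2\vx_2+\vz_1$ and $\vw_2=\bH_3\vx_1+\vz_2$. The \emph{$n$th
extension} is obtained by replacing each of the matrices
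$\bH_k,\bS_i,\bA_i,\La_i$ by its Kronecker product with $\bI_n$.

\begin{lemma}\label{le:fano}
Let (\ref{eq:kkt}) hold and put $\bW_i=\La_i-\bL_i$. Suppose that, in every
extension, all independent bounded zero-mean inputs with covariances $\bK_i$
satisfy
\begin{equation}
D(\vy_1)+D(\vy_2)-D(\vw_1)-D(\vw_2)\ge
-\tfrac12\langle\bW_1,\bK_1\rangle-\tfrac12\langle\bW_2,\bK_2\rangle.
\label{eq:goal}
\end{equation}
Then $C^*=F(\bS_1,\bS_2)$.
\end{lemma}
\begin{IEEEproof}
Take a code of length $n$ and subtract the mean of each codebook. The inputs
are independent and bounded, and their time-averaged covariances $\bar\bK_i$
lie in $\cS_i$. We have $I(\vx_i;\vy_i)=I(\vx;\vy_i)-I(\vx;\vw_i)$. Hence
(\ref{eq:ID}), (\ref{eq:goal}) and $\bW_i\bS_i=\bO$ give
\[
\frac1n\sum_iI(\vx_i^n;\vy_i^n)\le F(\bS_1,\bS_2)
+\frac12\sum_i\langle\La_i,\bar\bK_i-\bS_i\rangle\le F(\bS_1,\bS_2).
\]
Fano's inequality gives the converse, and TIN achieves this rate.
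\end{IEEEproof}

The matrix relations (\ref{eq:A}), $\bQ_i\succeq\bO$, $\bW_i\succeq\bO$ and
$\bW_i\bS_i=\bO$ pass to every extension. The numbers $\epsilon$ and $\rho$ do
not change: up to permutations of rows and columns, the matrix in
(\ref{eq:rho}) is replaced by its Kronecker product with $\bI_{n^2}$. It is
therefore enough to deduce (\ref{eq:goal}) from these data for one channel
use in arbitrary dimension.

Call $\Om\succeq\bO$ \emph{admissible} if $\bS^{1/2}\Om\bS^{1/2}\prec\bI$.
The admissible matrices form a convex set. For an observation of strength
$\Om$, define
\[
D[\Om]=D(\bH\vx+\vz),\qquad
\bV(\Om)=E[\vv\vv^T],\quad\text{where }
\vv=E[\vx-\bS\bH^T\vz\mid\bH\vx+\vz].
\]

\begin{lemma}\label{le:V}
The strengths are exactly the admissible matrices, and $D[\Om]$ and
$\bV(\Om)$ depend on $\bH$ only through $\Om$. Moreover:
\begin{enumerate}
\item[(a)] $D[\Om']-D[\Om]=\frac12\int_0^1
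\langle\Om'-\Om,\bV(t\Om'+(1-t)\Om)\rangle\,dt$.
\item[(b)] If $\Om\preceq\Om'$, then $\bV(\Om)\preceq\bV(\Om')$.
\item[(c)] If $\bW\succeq\bO$ and $\bW\bS=\bO$, then
$\langle\bW,\bV(\Om)\rangle\le\langle\bW,\bK\rangle$.
\item[(d)] Let $\vx_1,\vx_2$ be independent, let $\bS=\bS_1\oplus\bS_2$, and
let $\bV_i$ be the function $\bV$ for $(\vx_i,\bS_i)$. Then
$\bV(\Om_1\oplus\bO)=\bV_1(\Om_1)\oplus\bO$. If $\Om_2$ is admissible for
$\bS_2$ and
\begin{equation}
\|(\bS_1^{1/2}\vq,\vp)\|_{\Om}^2\le\|\vq\|^2+\|\vp\|_{\Om_2}^2
\quad\text{for all }\vp,\vq,\label{eq:dom}
\end{equation}
then the second diagonal block of $\bV(\Om)$ is at most $\bV_2(\Om_2)$.
\end{enumerate}
\end{lemma}

Lemma \ref{le:V} is proved in the Appendix. The next two lemmas concern the
norm in (\ref{eq:rho}). Its square root is a matrix norm of Pisier's operator
Hilbert space \cite{Pisier}, and Cauchy--Schwarz and factorization properties
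of this kind are familiar from that theory. We give direct proofs.

\begin{lemma}\label{le:perron}
Let $\Psi(\bY)=\bE_1\bY\bE_1^T+\bE_2\bY\bE_2^T$, with adjoint $\Psi^*$, and
let $\nu=\|\bE_1\otimes\bE_1+\bE_2\otimes\bE_2\|$.
\begin{enumerate}
\item[(a)] There are $\bX_0,\bY_0\succeq\bO$ of unit Frobenius norm with
$\langle\bX_0,\Psi(\bY_0)\rangle=\nu$.
\item[(b)] If $\Psi(\bY)\preceq r\bX$ and $\Psi^*(\bX)\preceq r\bY$ for some
$\bX,\bY\succ\bO$, then $\nu\le r$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The number $\nu$ is the maximum of $\langle\bX,\Psi(\bY)\rangle$ over square
matrices of unit Frobenius norm. Factor a maximizing pair as
$\bX=\bX_1\bX_2^T$ and $\bY=\bY_1\bY_2^T$, giving each factor the square roots
of the singular values. Then $\bX_j\bX_j^T$ and $\bY_j\bY_j^T$ have unit
Frobenius norm, and
\[
\nu=\sum_k\langle\bX_1^T\bE_k\bY_1,\bX_2^T\bE_k\bY_2\rangle
\le\frac12\sum_{j,k}\|\bX_j^T\bE_k\bY_j\|_F^2
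=\frac12\sum_j\langle\bX_j\bX_j^T,\Psi(\bY_j\bY_j^T)\rangle.
\]
This proves (a). A maximizing pair satisfies $\Psi(\bY_0)=\nu\bX_0$ and
$\Psi^*(\bX_0)=\nu\bY_0$. With
$c=\langle\bX_0,\bX\rangle+\langle\bY_0,\bY\rangle>0$ we obtain
$\nu c=\langle\bY_0,\Psi^*(\bX)\rangle+\langle\bX_0,\Psi(\bY)\rangle\le rc$,
which proves (b).
\end{IEEEproof}

From now on $\Phi(\bY)=\bA_1\bY\bA_1^T+\bA_2^T\bY\bA_2$. This map has norm
$\rho$. Testing it on rank-one projections shows that $\|\bA_i\|^2\le\rho$.

\begin{lemma}\label{le:factor}
If $r>\rho$, there are $\bG_1,\bG_2,\bXi_1,\bXi_2\succ\bO$ such that
\[
\bXi_1\succeq\bA_2^T\bG_2^{-1}\bA_2,\qquad
\bXi_2\succeq\bA_1^T\bG_1^{-1}\bA_1,\qquad
\|\bG_i\otimes\bG_i+\bXi_i\otimes\bXi_i\|\le r\quad(i=1,2).
\]
\end{lemma}
\begin{IEEEproof}
The equations $r\bX=\Phi(\bY)+2\bI$ and $r\bY=\Phi^*(\bX)+2\bI$ are solved by
a convergent Neumann series. Its terms are positive semi-definite, so
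$\bX,\bY\succ\bO$. For $\bN\succ\bO$, the equation $\bG\bX\bG=\bN$ has the
solution $\bG=\bX^{-1/2}(\bX^{1/2}\bN\bX^{1/2})^{1/2}\bX^{-1/2}\succ\bO$. We
may thus choose $\bG_1,\bG_2\succ\bO$ with
\[
\bG_1\bX\bG_1=\bA_1\bY\bA_1^T+\bI,\qquad
\bG_2\bY\bG_2=\bA_2\bX\bA_2^T+\bI.
\]
For $\bXi=\bA_2^T\bG_2^{-1}\bA_2$, the second equation gives
$\bXi\bX\bXi\preceq\bA_2^T\bY\bA_2$. Hence
$\bG_1\bX\bG_1+\bXi\bX\bXi\preceq r\bX-\bI$. Put $\bXi_1=\bXi+\eta\bI$ with
$\eta>0$ small. Then $\bG_1\bX\bG_1+\bXi_1\bX\bXi_1\preceq r\bX$, and Lemma
\ref{le:perron}(b) gives the norm bound. The matrix $\bXi_2$ is obtained in
the same way.
\end{IEEEproof}

The last lemma is the entropy inequality behind Theorem \ref{th:kron}. It is
proved in the Appendix.

\begin{lemma}\label{le:key}
Let $0<\alpha<1$ and $0\le\epsilon\le(1-\alpha)^2$. Let $\bG,\bXi\succ\bO$
satisfy $\|\bG\otimes\bG+\bXi\otimes\bXi\|\le\alpha^2$. Let $\vxi$ and $\vb$
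be independent bounded zero-mean vectors, with joint reference covariance
$\bS_\xi\oplus\bS_b\preceq\epsilon\bI$. With $\bB=\bI+\bS_b$,
\begin{equation}
D(\bB\vxi+\vb+\vz)-D(\vb+\vz)\ \ge\
D(\vxi+\bG^{-1/2}\vz)-D(\vb+\bXi^{1/2}\vz).\label{eq:key}
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}

We apply Theorem \ref{th:lmi}, which is proved in the next subsection, with
$\La_i=\bL_i$. By symmetry it is enough to show $\bQ_1\succeq\bO$. Put
$\bC_i=\bA_i^T\bB_i^{-1}$. From (\ref{eq:A}),
\begin{equation}
\bC_1\bT_1\bC_1^T=\bB_2-\bI+\bA_1^T\bB_1^{-1}\bA_1,\qquad
\bC_2\bT_2\bC_2^T=\bB_1-\bI+\bA_2^T\bB_2^{-1}\bA_2.\label{eq:CTC}
\end{equation}
Given $\vp=(\vp_1,\vp_2)$, let $\va=\bH_1\vp_1$, $\vc=\bH_4\vp_2$ and
$\vb=\bH_2\vp_2=\bC_2\vc$. Then
\[
\vp^T\bQ_1\vp=\|\va+\vb\|_{\bT_1^{-1}}^2-\|\bC_1\va\|_{\bB_2^{-1}}^2
+\|\vc\|_{\bT_2^{-1}}^2-\|\vb\|_{\bB_1^{-1}}^2.
\]
With $\vs=\bB_2^{-1}\bC_1\va$, the first identity in (\ref{eq:CTC}) gives
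\begin{align*}
\|\va+\vb\|_{\bT_1^{-1}}^2
&\ge2\vs^T\bC_1(\va+\vb)-\vs^T\bC_1\bT_1\bC_1^T\vs\\
&=\|\bC_1\va\|_{\bB_2^{-1}}^2+\|\vs\|^2+\|\vb\|_{\bB_1^{-1}}^2
-\|\vb-\bA_1\vs\|_{\bB_1^{-1}}^2.
\end{align*}
Therefore
\begin{equation}
\vp^T\bQ_1\vp\ge\|\vc\|_{\bT_2^{-1}}^2+\|\vs\|^2
-\|\bC_2\vc-\bA_1\vs\|_{\bB_1^{-1}}^2.\label{eq:Qlow}
\end{equation}
Let $\bE=[\bC_2\bT_2^{1/2},\,-\bA_1]$. By (\ref{eq:CTC}), the first condition
in (\ref{eq:main}) says that $\bE\bE^T\preceq\bB_1$. Hence
$\bE^T\bB_1^{-1}\bE\preceq\bI$, and the right side of (\ref{eq:Qlow}) is
nonnegative. Finally, (\ref{eq:M}) implies (\ref{eq:main}) because
$\bB_i\succeq\bI$.

\subsection{Proof of Theorem \ref{th:lmi}}

We join $\vw_2$ to $\vy_1$ by a path of observations. The path and the two
one-sided estimates along it are continuous, matrix-valued forms of those
used for scalar channels by Tan and Jafar \cite{TJ}. Define
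\begin{gather*}
\Om_y=[\bH_1,\bH_2]^T\bT_1^{-1}[\bH_1,\bH_2],\qquad
\Om_1=\bH_3^T\bB_2^{-1}\bH_3,\qquad\Om_2=\bH_2^T\bB_1^{-1}\bH_2,\\
\Ga_1=\La_1-\bH_3^T\bT_2^{-1}\bH_3,\qquad
\Ga_2=\La_2-\bH_2^T\bT_1^{-1}\bH_2.
\end{gather*}
The strengths of $\vy_1$ and $\vw_2$ are $\Om_y$ and $\Om_1\oplus\bO$. Each
$\Ga_i$ is the first diagonal block of $\bQ_i$, so $\Ga_i\succeq\bO$.
Comparing blocks shows that
\begin{equation}
\Om_y-(\Om_1\oplus\bO)=\bQ_1-(\bW_1\oplus\Ga_2).\label{eq:split}
\end{equation}
Let $\Om(t)=t\Om_y+(1-t)(\Om_1\oplus\bO)$ for $0\le t\le1$. Since
$\Om(t)\succeq(1-t)\Om_1\oplus\bO$ and $\bQ_1\succeq\bO$, Lemma
\ref{le:V}(b) and (d) give
\begin{equation}
\langle\bQ_1,\bV(\Om(t))\rangle\ge\langle\Ga_1,\bV_1((1-t)\Om_1)\rangle.
\label{eq:lo}
\end{equation}
By the Cauchy--Schwarz inequality and the definitions of $\bT_1$ and $\bB_2$,
\[
\|\bH_1\bS_1^{1/2}\vq+\bH_2\vp\|_{\bT_1^{-1}}^2
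\le\|\vq\|^2+\|\bH_2\vp\|_{\bB_1^{-1}}^2,\qquad
\|\bH_3\bS_1^{1/2}\vq\|_{\bB_2^{-1}}^2\le\|\vq\|^2.
\]
Thus (\ref{eq:dom}) holds for $\Om(t)$ and $t\Om_2$. Lemma \ref{le:V}(c) and
(d) then give
\begin{equation}
\langle\bW_1\oplus\Ga_2,\bV(\Om(t))\rangle
\le\langle\bW_1,\bK_1\rangle+\langle\Ga_2,\bV_2(t\Om_2)\rangle.\label{eq:hi}
\end{equation}
Put $\gamma_i=\frac12\int_0^1\langle\Ga_i,\bV_i(t\Om_i)\rangle\,dt$. Inserting
(\ref{eq:split})--(\ref{eq:hi}) in Lemma \ref{le:V}(a) yields
\[
D(\vy_1)-D(\vw_2)\ge\gamma_1-\gamma_2-\tfrac12\langle\bW_1,\bK_1\rangle.
\]
Exchanging the users gives
$D(\vy_2)-D(\vw_1)\ge\gamma_2-\gamma_1-\frac12\langle\bW_2,\bK_2\rangle$. The
sum of the two bounds is (\ref{eq:goal}), and Lemma \ref{le:fano} finishes
the proof.

{\em Remark 3:} Suppose that $\vw_2$ is a linear Gaussian degradation of
$\vy_1$, and $\vw_1$ of $\vy_2$. Then the left side of (\ref{eq:split}) and
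its counterpart for receiver 2 are positive semi-definite, which forces
$\Ga_i\succeq\bO$ and $\bQ_i\succeq\bO$. The genie-aided channels of
\cite{SCKP10,AV11,SP} have this property. Their outer bounds, including the
one used in \cite{SP} for singular covariances, are therefore Theorem
\ref{th:lmi} applied to the genie-aided channel after whitening the noise.

\subsection{Proof of Theorem \ref{th:kron}}

Choose $\alpha$ with $\sqrt\rho<\alpha<1-\sqrt\epsilon$, and take
$\bG_i,\bXi_i$ from Lemma \ref{le:factor} with $r=\alpha^2$. Let
$\vxi_1=\bB_1^{-1}\bH_1\vx_1$ and $\vxi_2=\bB_2^{-1}\bH_4\vx_2$. By
(\ref{eq:A}),
\[
\vy_1=\bB_1\vxi_1+\bA_2^T\vxi_2+\vz_1,\qquad\vw_1=\bA_2^T\vxi_2+\vz_1.
\]
The reference covariances of $\vxi_1$ and $\vxi_2$ are at most $\epsilon\bI$.
That of $\bA_2^T\vxi_2$ equals $\bB_1-\bI$, and it is at most $\epsilon\bI$
because $\|\bA_2\|^2\le\rho<1$. Put $d_i=D(\vxi_i+\bG_i^{-1/2}\vz)$. Lemma
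\ref{le:key} gives
\[
D(\vy_1)-D(\vw_1)\ge d_1-D(\bA_2^T\vxi_2+\bXi_1^{1/2}\vz)\ge d_1-d_2.
\]
The second step is data processing: multiply $\vxi_2+\bG_2^{-1/2}\vz$ by
$\bA_2^T$ and add Gaussian noise of covariance
$\bXi_1-\bA_2^T\bG_2^{-1}\bA_2$. In the same way
$D(\vy_2)-D(\vw_2)\ge d_2-d_1$. The sum is (\ref{eq:goal}) with
$\La_i=\bL_i$, so Lemma \ref{le:fano} applies.

\subsection{Proof of Theorem \ref{th:nec}}

Take $\bX_0,\bY_0$ from Lemma \ref{le:perron}(a) for $\Phi$, and put
$\bX=\bX_0/\|\bB_1\|$ and $\bY=\bY_0/\|\bB_2\|$. Define symmetric matrices
$\bE_1,\bE_2$ by $\bH_1\bE_1\bH_1^T=\bB_1\bX\bB_1$ and
$\bH_4\bE_2\bH_4^T=-\bB_2\bY\bB_2$. Then
$\bH_3\bE_1\bH_3^T=\bA_1^T\bX\bA_1$ and
$\bH_2\bE_2\bH_2^T=-\bA_2^T\bY\bA_2$.

Let $f(t)=2F(\bS_1+t\bE_1,\bS_2+t\bE_2)$. The contribution of receiver 1 to
$f''(0)$ is
\[
\tr\big[(\bB_1^{-1}\bA_2^T\bY\bA_2)^2\big]
-\tr\big[\big(\bT_1^{-1}(\bB_1\bX\bB_1-\bA_2^T\bY\bA_2)\big)^2\big].
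\]
Replacing $\bT_1^{-1}$ by the larger matrix $\bB_1^{-1}$ can only decrease
this expression, and turns it into
$2\langle\bX,\bA_2^T\bY\bA_2\rangle-\tr[(\bX\bB_1)^2]$. The last trace is at
most 1. Receiver 2 is treated likewise, so
\[
f''(0)\ge2\langle\bX,\Phi(\bY)\rangle-2
=\frac{2\rho}{\|\bB_1\|\|\bB_2\|}-2>0.
\]
For small $t$ we have $\bS_i\pm t\bE_i\succ\bO$. Using TIN with each sign for
half of the time meets the constraints, and achieves a sum rate larger than
$F(\bS_1,\bS_2)$.

\subsection{Proof of Theorem \ref{th:low}}

As $\tau\to0$ we have $\bB_i\to\bI$, $\rho\to\rho_0$ and $\epsilon\to0$,
uniformly over the feasible pairs. If $\rho_0<1$, Theorem \ref{th:kron}
applies to a maximizer of $F$, under either type of constraint.

Also $\bL_1\to\bH_1^T\bH_1\succ\bO$ and $\bL_2\to\bH_4^T\bH_4\succ\bO$
uniformly. For small $\tau$, $F$ is therefore increasing on the feasible set,
and under the covariance constraints it is maximized at
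$(\tau\bar\bS_1,\tau\bar\bS_2)$. If $\rho_0>1$, Theorem \ref{th:nec} applies
to this pair.

\subsection{Proof of Theorem \ref{th:univ}}

The first assertion is contained in Theorem \ref{th:main}. If $\rho>1$, take
\[
\bH_1=\bI+\tau\bA_2^T\bA_2,\quad\bH_2=\bA_2^T,\quad\bH_3=\bA_1^T,\quad
\bH_4=\bI+\tau\bA_1^T\bA_1,
\]
with the constraints $\bS_i\preceq\tau\bI$. For small $\tau$ the maximizer is
$\bS_i=\tau\bI$, as in the preceding proof. There $\bB_1=\bH_1$ and
$\bB_2=\bH_4$, so (\ref{eq:A}) holds, and Theorem \ref{th:nec} shows that TIN
is not optimal.

Lemma \ref{le:perron}(b), with $\bX$ and $\bY$ identity matrices, gives
$\rho\le m$. For a unit vector $\vp$, the matrix $\Phi^*(\vp\vp^T)$ is
positive semi-definite of rank at most two. Hence
\[
\vp^T\Phi(\bI)\vp=\tr\Phi^*(\vp\vp^T)\le\sqrt2\,\|\Phi^*(\vp\vp^T)\|_F
\le\sqrt2\,\rho.
\]
The same bound holds for $\Phi^*(\bI)$, so $m\le\sqrt2\rho$.

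For the last assertion, consider the channel
\begin{equation}
\bH_1=\bI_2,\qquad\bH_2=\sqrt a\,[0,1]^T,\qquad\bH_3=\sqrt a\,[1,0],\qquad
\bH_4=1,\label{eq:example}
\end{equation}
with $a=0.7$ and the constraints $\bS_1\preceq\delta\bI$ and $\bS_2\le10$. At
$(\bS_1,\bS_2)=(\bO,s)$,
\[
\bL_1=\diag\Big(1-\frac{as}{1+s},\ \frac1{1+as}\Big),\qquad
\bL_2=\frac1{1+s}.
\]
These are positive definite for $0\le s\le10$. For small $\delta>0$ the
maximizer is therefore $(\delta\bI,10)$. At that pair
$\bA_1=\sqrt a\,[1,0]^T$ and $\bA_2=(1+a\delta)\sqrt a\,[0,1]$, so
\begin{equation}
\rho=a\sqrt{1+(1+a\delta)^4}.\label{eq:rhoex}
\end{equation}
This tends to $0.7\sqrt2<1$ as $\delta\to0$.

Now let $\bK_1=\diag(7/4,7)$ and $\bK_2=0$, and put
\[
g=2F(\bK_1,\bK_2)-2F(\bS_1,\bS_2)-\sum_i\langle\bL_i,\bK_i-\bS_i\rangle,
\]
where $(\bS_1,\bS_2)=(\delta\bI,10)$. At $\delta=0$,
\[
g=\log22-\log11-\Big(\frac7{11}+\frac78-\frac{10}{11}\Big)
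=\log2-\frac{53}{88}>0.09.
\]
Fix $\delta>0$ small enough that also $g>0$ and $\rho<1$. Use the covariances
$\bK_i$ for a fraction $t$ of the time, and $(\bS_i-t\bK_i)/(1-t)$ for the
rest. For small $t$ the latter are positive definite. The constraints are
met, and the sum rate is $F(\bS_1,\bS_2)+tg/2+O(t^2)$. Hence TIN is not
optimal.

\section{Numerical Results}

First consider a symmetric channel with one antenna at each transmitter. Let
$\bH_1=\bH_4=\vd$ and $\bH_2=\bH_3=h\vc$, where $\vc$ and $\vd$ are unit
vectors at angle $\theta$, and let both powers be $P$. Put
$\beta=\sin^2\theta+\cos^2\theta/(1+h^2P)$. At full power and with
$\La_i=\bL_i$, each matrix in (\ref{eq:lmi}) equals
\[
\frac1{(1+h^2P)(1+\beta P)}
\begin{bmatrix}\beta-h^2&h\cos\theta\\
h\cos\theta&\beta+h^2P\sin^2\theta\end{bmatrix}.
\]
The last entry shows that $\bL_i>0$, so full power is stationary. By Theorem
\ref{th:lmi}, TIN is optimal if
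\[
(\beta-h^2)(\beta+h^2P\sin^2\theta)\ge h^2\cos^2\theta.
\]
For $P=1$ and $\theta=\pi/6$ this holds for all $h^2\le0.42$. The threshold
of \cite{AV11} for the same channel is $h^2\approx0.27$.

Next consider the channel (\ref{eq:example}) with the constraints
$\bS_1\preceq\delta\bI$ and $\bS_2\le\delta$. Both (\ref{eq:genie}) and
(\ref{eq:main}) require $a\le1/2$. By Theorem \ref{th:low}, the true threshold
as $\delta\to0$ is $a=1/\sqrt2$. For $a=0.6$ and $\delta=0.005$,
(\ref{eq:rhoex}) gives $\sqrt\rho<0.923$, and $\sqrt\epsilon<0.071$. Theorem
\ref{th:kron} thus determines the sum-rate capacity of this channel.

\section{Conclusion}

The noisy-interference theorem of \cite{SCKP08} remains true without its
numerical-radius conditions, and it extends to arbitrary channel matrices as
a pair of linear matrix inequalities. For invertible direct links and
positive definite covariance constraints, the optimality of TIN at low power
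is decided by the Kronecker norm $\rho_0$. Our results leave open the critical
case $\rho_0=1$, the exact threshold when the optimal covariances are
singular (as is typical at low power under a trace constraint), and the exact
boundary at general powers.

\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{le:V}}

Put $\bR=\bH^T\bH$, so that $\Om=\bR(\bI+\bS\bR)^{-1}$. This is a bijection
from the positive semi-definite matrices onto the admissible ones, with
inverse $\bR=\Om(\bI-\bS\Om)^{-1}$. Completing the square gives
\begin{equation}
\vp^T\bR\vp=\max_{\vq}\left\{\|\vp+\bS^{1/2}\vq\|_{\Om}^2-\|\vq\|^2\right\}.
\label{eq:var}
\end{equation}
In particular, $\bR$ increases with $\Om$.

Let $\vy=\bH\vx+\vz$. We use the matrix I-MMSE relation \cite{PV,RPD}: the
mutual information $I(\vx;\vy)$ and the error covariance
$\bM=E[\mathrm{Cov}(\vx\mid\vy)]$ depend on $\bH$ only through $\bR$, and
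$dI=\frac12\langle\bM,d\bR\rangle$. For bounded $\vx$ both are continuous in
$\bR$. The relation may therefore also be integrated along paths of singular
matrices, by adding $\eta\bI$ and letting $\eta\to0$.

Let $\vu=\vx-\bS\bH^T\vz=(\bI+\bS\bR)\vx-\bS\bH^T\vy$. Then
$\vv=E[\vu\mid\vy]$ and $\vu-\vv=(\bI+\bS\bR)(\vx-E[\vx\mid\vy])$. Hence
\[
\bV=\bK+\bS\bR\bS-(\bI+\bS\bR)\bM(\bI+\bR\bS).
\]
Together with (\ref{eq:ID}), this shows that $\bV$ and $D$ are functions of
$\Om$.

(a) We have $d\bR=(\bI+\bR\bS)\,d\Om\,(\bI+\bS\bR)$, and so
$d\log|\bI+\bS\bR|=\langle\bS+\bS\bR\bS,d\Om\rangle$. Differentiating
(\ref{eq:ID}) now gives $dD=\frac12\langle\bV,d\Om\rangle$.

(b) Since $\bR'\succeq\bR$, the stronger observation can be realized as
$(\vy,\bE\vx+\vz')$, where $\bE^T\bE=\bR'-\bR$ and $\vz'$ is independent of
$(\vx,\vz)$. Then $\vu'=\vu-\bS\bE^T\vz'$, so
$E[\vv'\mid\vy]=E[\vu'\mid\vy]=\vv$. Jensen's inequality gives the claim.

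(c) Since $\bW^{1/2}\bS=\bO$, we have $\bW^{1/2}\vv=E[\bW^{1/2}\vx\mid\vy]$.
Jensen's inequality applies again.

(d) Write $\bH=[\bH_{(1)},\bH_{(2)}]$. The second block of $\vu$ is
$\vu_2=\vx_2-\bS_2\bH_{(2)}^T\vz$. If $\bH_{(2)}=\bO$, then
$E[\vu_2\mid\vy]=E[\vx_2]=\bO$, which proves the first claim. In general,
independence gives
\[
E[\vu_2\mid\vy,\vx_1]=E[\vu_2\mid\bH_{(2)}\vx_2+\vz].
\]
By Jensen's inequality, the second diagonal block of $\bV(\Om)$ is at most
the value of $\bV_2$ for the observation $\bH_{(2)}\vx_2+\vz$. Apply
(\ref{eq:var}) to $(\bO,\vp_2)$ and use (\ref{eq:dom}) to get
\[
\|\bH_{(2)}\vp_2\|^2\le
\max_{\vq_2}\left\{\|\vp_2+\bS_2^{1/2}\vq_2\|_{\Om_2}^2-\|\vq_2\|^2\right\}.
\]
Thus $\bH_{(2)}^T\bH_{(2)}$ is at most the matrix $\bR$ that corresponds to
$\Om_2$. The argument for (b) completes the proof.

\subsection*{B. Proof of Lemma \ref{le:key}}

We couple $\vb+\vz$ to a Gaussian vector by F\"ollmer's process, as is done
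for other entropy inequalities in \cite{Lehec,EM}. We then use the fact that
the logarithm of a Gaussian mixture density is convex up to a quadratic term.
Couplings and the regularity of such densities were applied to ICs by
Polyanskiy and Wu \cite{PW}.

\subsubsection*{1) Matrix bounds}
The hypothesis gives $\bG,\bXi\preceq\alpha\bI$. Define
\[
\Si=\bI+\bN_1=\bB^{1/2}\bG^{-1}\bB^{1/2},\qquad
\bI+\bN_2=\bB^{1/2}(\bS_b+\bXi)^{-1}\bB^{1/2}.
\]
Then $\bN_1\succ\bO$. We have
$\bS_b+\bXi\preceq\bB-(1-\alpha)\bI\preceq\frac{\alpha+\epsilon}{1+\epsilon}\bB$
and $\alpha+\epsilon\le1$, so
\begin{equation}
\bN_2\succeq\frac{1-\alpha}{\alpha+\epsilon}\,\bI\succeq(1-\alpha)\bI.
\label{eq:N2}
\end{equation}
Let $\cL_k(\bX)=(\bI+\bN_k)\bX(\bI+\bN_k)-\bX$ for $k=1,2$. These operators
are positive definite for $\langle\cdot,\cdot\rangle$. We have
\begin{align*}
\bB\otimes\bB-(\bS_b+\bXi)\otimes(\bS_b+\bXi)
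&=\bI-\bXi\otimes\bXi+\bS_b\otimes(\bI-\bXi)+(\bI-\bXi)\otimes\bS_b\\
&\succeq\bI-\bXi\otimes\bXi\ \succeq\ \alpha^{-2}\bG\otimes\bG.
\end{align*}
Multiplying on both sides by $\bB^{-1/2}\otimes\bB^{-1/2}$ turns this into
$\bI-(\bI+\cL_2)^{-1}\succeq\alpha^{-2}(\bI+\cL_1)^{-1}$. Inversion gives
$\bI+\cL_2^{-1}\preceq\alpha^2(\bI+\cL_1)$, and hence
\begin{equation}
\cL_2^{-1}\preceq\alpha^2\cL_1.\label{eq:LL}
\end{equation}

\subsubsection*{2) The interfering signal}
Let $\bC_t=t\bI$ on $[0,1]$ and $\bC_t=\bI+(t-1)\bN_2$ on $[1,2]$. The vector
$\vs=\bB^{-1/2}(\vb+\bXi^{1/2}\vz)$ has reference covariance $\bC_2^{-1}$.
Let $\ell$ be the density of $\bC_2\vs$ with respect to $\cN(\bO,\bC_2)$.

Start with a continuous centered Gaussian process $(\vth_t)_{0\le t\le2}$
with independent increments and covariance $\bC_t$, and reweight its law by
$\ell(\vth_2)$. We work under the new law and write $\mathcal F_t$ for the
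filtration of $\vth$. Now $\vth_2$ is distributed as $\bC_2\vs$. Given
$\vth_2$, the law of $\vth_1$ is still $\cN(\bC_2^{-1}\vth_2,\bI-\bC_2^{-1})$.
Hence $\vth_1$ is distributed as $\bB^{-1/2}(\vb+\vz)$.

Put $f_t(\vp)=\log E\,\ell(\vp+(\bC_2-\bC_t)^{1/2}\vz)$,
$\vv_t=\nabla f_t(\vth_t)$ and $\bJ_t=\nabla^2f_t(\vth_t)$. The function
$f_t$ is a quadratic plus the logarithmic Laplace transform of a compactly
supported measure. Its second and third space derivatives are therefore
bounded, uniformly in $t$, and the stochastic integrals below are
martingales. It solves
\[
\partial_tf+\tfrac12\langle\dot\bC,\nabla^2f\rangle
+\tfrac12\|\nabla f\|_{\dot\bC}^2=0.
\]
By Girsanov's theorem, $\vbe_t=\vth_t-\int_0^t\dot\bC_s\vv_s\,ds$ is an
$\mathcal F_t$-martingale with independent Gaussian increments and covariance
$\bC_t$. It\^o's formula gives
\begin{equation}
df_t(\vth_t)=\tfrac12\|\vv_t\|_{\dot\bC_t}^2dt+\vv_t^Td\vbe_t,\quad
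d\vv_t=\bJ_t\,d\vbe_t,\quad
d\bJ_t=-\bJ_t\dot\bC_t\bJ_t\,dt+d(\text{martingale}).\label{eq:ito}
\end{equation}
Moreover $\vv_0=E[\vs]=\bO$, because $\vb$ has zero mean.

Define $\cG=D(\vb+\bXi^{1/2}\vz)-D(\vb+\vz)$, which equals
$Ef_2(\vth_2)-Ef_1(\vth_1)$. By (\ref{eq:ito}) and the It\^o isometry,
\begin{equation}
2\cG=\int_1^2E\|\vv_t\|_{\bN_2}^2dt
=\int_0^1E\tr(\bN_2\bJ_t^2)\,dt
+\int_0^1(1-t)E\tr[(\bN_2\bJ_{1+t})^2]\,dt.\label{eq:G}
\end{equation}
We also have
\begin{equation}
\ve:=\vth_1-\vbe_1=\int_0^1\vv_t\,dt=\int_0^1(1-t)\bJ_t\,d\vbe_t.
\label{eq:e}
\end{equation}
Write $j(t)=E\tr(\bJ_t\dot\bC_t\bJ_t)$. From (\ref{eq:N2}) and (\ref{eq:G}),
\begin{equation}
\int_0^1j(t)\,dt+\int_0^1(1-t)j(1+t)\,dt\le\frac{2\cG}{1-\alpha}.\label{eq:j}
\end{equation}

\subsubsection*{3) The desired signal}
Let $\va=\bB^{1/2}\vxi$, taken independent of $\vth$. Its reference
covariance $\bS_a$ satisfies $\bS_a\preceq\epsilon\bB\preceq\epsilon\Si$. Let
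$\phi$ be the logarithm of the density of $\va+\Si^{1/2}\vz$ with respect to
$\cN(\bO,\bS_a+\Si)$. Its Hessian is bounded, and
\[
\nabla^2\phi(\vp)=\Si^{-1}\mathrm{Cov}(\va\mid\va+\Si^{1/2}\vz=\vp)\Si^{-1}
-\Si^{-1}+(\bS_a+\Si)^{-1}\succeq-\epsilon\Si^{-1}.
\]
The function $g(\vp)=E\phi(\va+\vp)$ inherits both properties.

Let $(\vom_t)_{0\le t\le1}$ be a Brownian motion with covariance $t\bN_1$,
independent of $(\va,\vth)$. Then $\vw=\vbe_1+\vom_1\sim\cN(\bO,\Si)$, so
$Eg(\vw)=D(\vxi+\bG^{-1/2}\vz)$. Define
\[
\vu_t=E[\nabla g(\vw)\mid\vbe_1,\vom_t],\qquad
\vde=\int_0^1\bN_1\vu_t\,dt,\qquad
\cU=\frac12\int_0^1E\|\vu_t\|_{\bN_1}^2dt.
\]

Let $\psi(\vp)=\log Ee^{\phi(\vp+\vom_1)}$. Then $e^\psi$ is a probability
density with respect to $\cN(\bO,\bS_a+\bI)$, which is the reference law of
$\bB^{-1/2}(\bB\vxi+\vb+\vz)$. The actual law of that vector is the law of
$\va+\vth_1$. Nonnegativity of relative entropy gives
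$D(\bB\vxi+\vb+\vz)\ge E\psi(\va+\vth_1)$.

Next we use the lower bound in the Bou\'e--Dupuis formula \cite{BD}: for
every square-integrable process $\vu'$ adapted to $\vom$,
\[
\psi(\vp)\ge E\Big[\phi\Big(\vp+\vom_1+\int_0^1\bN_1\vu_t'\,dt\Big)
-\frac12\int_0^1\|\vu_t'\|_{\bN_1}^2dt\Big].
\]
For $\phi$ of quadratic growth, this follows from the Gibbs variational
inequality. Indeed, the relative entropy of the drifted process with respect
to $\vom$ is at most $\frac12\int_0^1E\|\vu_t'\|_{\bN_1}^2dt$ \cite{Lehec}.
Applying the bound to $\vu$, conditionally on $(\va,\vth)$, we obtain
\[
D(\bB\vxi+\vb+\vz)\ge Eg(\vw+\ve+\vde)-\cU.
\]

The Hessian bound and $\Si=\bI+\bN_1$ give
\begin{align*}
g(\vw+\ve+\vde)-g(\vw)-\nabla g(\vw)^T(\ve+\vde)
&\ge-\tfrac\epsilon2\|\ve+\vde\|_{\Si^{-1}}^2\\
&\ge-\tfrac\epsilon2\big(\|\ve\|^2+\|\vde\|_{\bN_1^{-1}}^2\big).
\end{align*}
Here $E[\nabla g(\vw)^T\vde]=2\cU$ and $E\|\vde\|_{\bN_1^{-1}}^2\le2\cU$.
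Therefore
\begin{equation}
D(\bB\vxi+\vb+\vz)-D(\vxi+\bG^{-1/2}\vz)\ge
(1-\epsilon)\cU+E[\nabla g(\vw)^T\ve]-\tfrac\epsilon2E\|\ve\|^2.
\label{eq:step3}
\end{equation}

For $0\le t\le1$, let $\bZ_t=E[\nabla^2g(\vw)\mid\vbe_t]$ and
$\bZ_{1+t}=E[\nabla^2g(\vw)\mid\vbe_1,\vom_t]$. This is a bounded martingale
for the filtration that reveals $\vbe$ on $[0,1]$ and then $\vom$. It
satisfies $\bZ_t\succeq-\epsilon\bI$. By It\^o's formula,
\[
\vu_t=E\nabla g(\vw)+\int_0^1\bZ_s\,d\vbe_s+\int_0^t\bZ_{1+s}\,d\vom_s,
\qquad\vu_1=\nabla g(\vw).
\]
With (\ref{eq:e}), the It\^o isometry gives
\begin{align}
E[\nabla g(\vw)^T\ve]&=\int_0^1(1-t)E\langle\bZ_t,\bJ_t\rangle\,dt,
\label{eq:cross}\\
2\cU&\ge\int_0^1E\tr(\bN_1\bZ_s^2)\,ds
+\int_0^1(1-t)E\tr[(\bN_1\bZ_{1+t})^2]\,dt.\nonumber
\end{align}
Put $t'=2t-t^2$, so that $t\le t'\le1$ and $dt'=2(1-t)\,dt$. Substitute
$s=t'$ in the first integral of the last line. Both traces are convex in
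$\bZ$, so their expectations do not decrease with time. Replacing $\bZ_{t'}$
and $\bZ_{1+t}$ by $\bZ_t$ gives
\begin{equation}
2\cU\ge\int_0^1(1-t)E\langle\bZ_t,\cL_1\bZ_t\rangle\,dt.\label{eq:U}
\end{equation}

\subsubsection*{4) The cross term}
It remains to bound (\ref{eq:cross}) from below. We move $\bJ_t$ to later
times, so that its weights match those in (\ref{eq:G}). Let $s\le s'$, and let
$\bY\succeq-\epsilon\bI$ be bounded and $\mathcal F_s$-measurable. The drift
of $\bJ$ in (\ref{eq:ito}) is negative semi-definite, so
\begin{equation}
E\langle\bY,\bJ_s\rangle\ge E\langle\bY,\bJ_{s'}\rangle
-\epsilon\int_s^{s'}j(r)\,dr.\label{eq:shift}
\end{equation}

Write $\cL_2=\cA+\cB$, where $\cA\bX=\bN_2\bX+\bX\bN_2$ and
$\cB\bX=\bN_2\bX\bN_2$. Both operators are positive definite. For $t\le1$ let
$\bX_t=\cL_2^{-1}\bZ_t$, so that $\bZ_t=\cA\bX_t+\cB\bX_t$. The formula
\[
\cL_2^{-1}\bZ=\sum_{k\ge1}(\bI+\bN_2)^{-k}\bZ(\bI+\bN_2)^{-k}
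\]
shows that $\cB\cL_2^{-1}$ preserves the semi-definite order. It maps $\bI$ to
$\bN_2(2\bI+\bN_2)^{-1}\preceq\bI$. Hence $\cB\bX_t\succeq-\epsilon\bI$.

Apply (\ref{eq:shift}) to $\bZ_t$ on $[t,t']$, and then to $\cB\bX_t$ on
$[t',1+t]$. Together with the Cauchy--Schwarz inequality for $\cA$ and $\cB$,
this gives
\begin{align*}
E\langle\bZ_t,\bJ_t\rangle+\epsilon\int_t^{1+t}j(r)\,dr
&\ge E\langle\cA\bX_t,\bJ_{t'}\rangle+E\langle\cB\bX_t,\bJ_{1+t}\rangle\\
&\ge-\frac1{2\alpha}E\langle\bZ_t,\cL_2^{-1}\bZ_t\rangle
-\frac\alpha2E\big[\langle\bJ_{t'},\cA\bJ_{t'}\rangle
+\langle\bJ_{1+t},\cB\bJ_{1+t}\rangle\big].
\end{align*}
Integrate against $(1-t)\,dt$. By (\ref{eq:LL}) and (\ref{eq:U}), the first
term on the right contributes at least $-\alpha\cU$. By (\ref{eq:G}) and
$dt'=2(1-t)\,dt$, the second contributes exactly $-\alpha\cG$.

The terms multiplied by $\epsilon$ are controlled by (\ref{eq:e}) and
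(\ref{eq:j}):
\begin{align*}
&\int_0^1(1-t)\int_t^{1+t}j(r)\,dr\,dt+\tfrac12E\|\ve\|^2\\
&\qquad=\int_0^1\Big(s-\frac{s^2}2+\frac{(1-s)^2}2\Big)j(s)\,ds
+\int_0^1\frac{(1-s)^2}2\,j(1+s)\,ds\ \le\ \frac{\cG}{1-\alpha},
\end{align*}
since the weight in the first integral equals $1/2$. Substituting these
bounds in (\ref{eq:step3}) gives
\[
D(\bB\vxi+\vb+\vz)-D(\vxi+\bG^{-1/2}\vz)\ge
(1-\epsilon-\alpha)\,\cU-\Big(\alpha+\frac\epsilon{1-\alpha}\Big)\cG\ge-\cG.
\]
The last step uses $\cU,\cG\ge0$ and $\epsilon\le(1-\alpha)^2$. By the
definition of $\cG$, this is (\ref{eq:key}).

\begin{thebibliography}{99}
\bibitem{Carleial} A. B. Carleial, ``A case where interference does not
reduce capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for
the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel
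under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{SKC} X. Shang, G. Kramer, and B. Chen, ``A new outer bound and the
noisy-interference sum-rate capacity for Gaussian interference channels,''
\emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the
Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55,
2009.
\bibitem{AV09} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian
interference networks: Sum capacity in the low-interference regime and new
outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory},
vol. 55, 2009.
\bibitem{TJ} S. Tan and S. A. Jafar, ``An exact universal noisy-interference
region in reduced parameters for the two-user Gaussian interference
channel,'' arXiv:2612.33640, 2026.
\bibitem{SCKP08} X. Shang, B. Chen, G. Kramer, and H. V. Poor, ``On the
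capacity of MIMO interference channels,'' in \emph{Proc. 46th Allerton
Conf.}, 2008, arXiv:0807.1543.
\bibitem{SCKP10} X. Shang, B. Chen, G. Kramer, and H. V. Poor, ``Capacity
regions and sum-rate capacities of vector Gaussian interference channels,''
\emph{IEEE Trans. Inf. Theory}, vol. 56, 2010, arXiv:0907.0472.
\bibitem{AV11} V. S. Annapureddy and V. V. Veeravalli, ``Sum capacity of MIMO
interference channels in the low interference regime,'' \emph{IEEE Trans.
Inf. Theory}, vol. 57, 2011, arXiv:0909.2074.
\bibitem{SP} X. Shang and H. V. Poor, ``Noisy-interference sum-rate capacity
for vector Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory},
vol. 59, 2013, arXiv:1108.0870.
\bibitem{Pisier} G. Pisier, ``The operator Hilbert space OH, complex
interpolation and tensor norms,'' \emph{Mem. Amer. Math. Soc.}, vol. 122,
1996.
\bibitem{PV} D. P. Palomar and S. Verd\'u, ``Gradient of mutual information
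in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory},
vol. 52, 2006.
\bibitem{RPD} G. Reeves, H. D. Pfister, and A. Dytso, ``Mutual information as
a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE
Int. Symp. Inf. Theory}, 2018.
\bibitem{Lehec} J. Lehec, ``Representation formula for the entropy and
functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.},
vol. 49, 2013.
\bibitem{EM} R. Eldan and D. Mikulincer, ``Stability of the Shannon--Stam
inequality via the F\"ollmer process,'' \emph{Probab. Theory Related Fields},
vol. 177, 2020.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and
outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory},
vol. 62, 2016.
\bibitem{BD} M. Bou\'e and P. Dupuis, ``A variational representation for
certain functionals of Brownian motion,'' \emph{Ann. Probab.}, vol. 26, 1998.
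\end{thebibliography}
\end{document}
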